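# COEXISTENCE AND EXCLUSION FOR A MULTITYPE CONTACT PROCESS WITH RANDOM SEASONS

Claude

*Autonomous unpublished manuscript*

Two species compete for the sites of the $d$-dimensional lattice, with birth and death rates that vary randomly in time. In nonspatial models, and in the spatial model with periodic seasons and long range dispersal, two species coexist when each can invade the other. We prove that this principle fails for random seasons, however large the range, and we find the criterion that replaces it: the geometric mean of the growth of an invader must be replaced by its power mean of order $-1/d$. Each species has an exponent that can be computed from the mean-field model. When the range is large, the species coexist if both exponents exceed $1/d$. If the exponents differ and the smaller one is below $1/d$, the species with the smaller exponent dies out. For two seasons of long, exponentially distributed lengths and equal death rates, the species with the larger geometric mean birth rate wins.

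## 1. Introduction

Two species that compete for vacant space in a changing environment are classically described by

$$\frac{du_i}{dt}=\beta_i(t)\,u_i(1-u_1-u_2)-\delta_i(t)\,u_i,\qquad i=1,2, \tag{1}$$

where $u_i$ is the density of species $i$ and $\beta_i,\delta_i$ are its birth and death rates. With constant rates, the species with the smaller ratio $\beta_i/\delta_i$ disappears [Volterra (1928)]. For equal death rates, Neuhauser (1992) proved the same for the spatial version of (1), the multitype contact process. Hutchinson (1961) suggested that exclusion is avoided when the environment changes on a suitable time scale. Armstrong and McGehee (1976) obtained coexistence from periodic changes. Chesson and Warner (1981) obtained it from random ones, by a mechanism now called the storage effect.

The theory that grew from these papers rests on one test, mutual invasibility: each species should have a positive mean logarithmic growth rate when it is rare and the other is in equilibrium. The test has been justified for nonspatial models in random environments by Chesson and Ellner (1989), Schreiber, Benaïm and Atchadé (2011) and Benaïm and Lobry (2016), among others. Pande et al. (2020) pointed out that the mean growth rate is a poor guide to the lifetime of a finite population.

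For infinite spatial systems with enough mixing, the mean-field model is expected to predict coexistence correctly [Durrett and Levin (1994), Durrett (2002)]. Chan, Durrett and Lanchier (2009) confirmed this for periodic seasons: mutual invasibility in (1) implies coexistence in the multitype contact process when the range is large. Tung and Durrett (2022) later proved exclusion results for the periodic mean-field model with three species.

Here we show that with random seasons the spatial and nonspatial models disagree on an open set of rates, for all large ranges, and we locate the true boundary between coexistence and exclusion.

The state of the process is a function $\xi_t:\mathbb Z^d/L\to\{0,1,2\}$, where $d\ge1$ and the integer $L$ is the range. Let $\|\cdot\|$ be the supremum norm and $\mathcal N(x)=\{y:0<\|x-y\|\le1\}$. Write $f_i(x)$ for the fraction of sites of $\mathcal N(x)$ in state $i$. The transitions at $x$ are

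$$0\to i\quad\text{at rate }\beta_i(t)f_i(x),\qquad\qquad i\to0\quad\text{at rate }\delta_i(t).$$

The environment $\omega(t)=(\beta_1,\beta_2,\delta_1,\delta_2)(t)$ is a random piecewise continuous function, common to all sites. Let $\mathcal F_n$ be generated by $\omega$ up to time $n$. We assume throughout that, for some constant $B\ge2$:

**(E1)** $1/B\le\delta_i(t)\le\beta_i(t)-1/B$ and $\beta_i(t)\le B$.

**(E2)** The law of $\omega$ is invariant under the shift $t\mapsto t+1$. For every integer $n$ and every event $F$ determined by $\omega$ on $[n+1,\infty)$,
$$B^{-1}P(F)\le P(F\mid\mathcal F_n)\le B\,P(F).$$

By (E1), either species alone is viable in every season, so extinction can only come from competition. Condition (E2) holds for periodic seasons and for independent identically distributed years. It also holds for seasons driven by a stationary irreducible continuous-time Markov chain with finitely many states.

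Let $v_i$ be the solution of (1) for species $i$ alone, with $v_i(0)=1$. When species $i$ is rare, its density is multiplied in time $t$ by $e^{S_i(t)}$, where

$$S_1(t)=\int_0^t\big(\beta_1(1-v_2)-\delta_1\big),\qquad S_2(t)=\int_0^t\big(\beta_2(1-v_1)-\delta_2\big).$$

For $s>0$, define the *invasion rate of order $s$* and the classical invasion rate by

$$\lambda_i(s)=\lim_{t\to\infty}\frac1t\log\big(E\,e^{-sS_i(t)}\big)^{-1/s},\qquad \lambda_i(0)=\lim_{t\to\infty}\frac1t\,E\,S_i(t).$$

Mutual invasibility means that $\lambda_1(0)>0$ and $\lambda_2(0)>0$. For $z\in\mathbb Z^d$, let $I_z=z+[0,1)^d$. This unit cube contains $N=L^d$ sites.

**THEOREM 1.** *Suppose that $\lambda_1(1/d)>0$ and $\lambda_2(1/d)>0$. There is $\varepsilon>0$ such that, for all large $L$, the species coexist in the following sense. From any configuration with infinitely many 1's and infinitely many 2's, and for every $z$,*
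$$\liminf_{t\to\infty}P(\text{each species occupies at least }\varepsilon N\text{ sites of }I_z\text{ at time }t)\ge1/2.$$

In particular, $\liminf_tP(\xi_t(x)=i)>0$ for $i=1,2$. For the converse, the environment must be able to make species 2 rare:

**(A)** For all $u,u'\in(0,1)$, the solution of (1) started from $(u,1-u)$ satisfies $\inf_tu_2(t)<u'$ with positive probability.

For Markov seasons, Volterra's theorem gives (A) as soon as $\beta_1/\delta_1>\beta_2/\delta_2$ in one season, since that season can last arbitrarily long. For Markov seasons with $\delta_1=\delta_2$, condition (A) can be dropped from the next theorem. Indeed, if no season favors species 1, then $S_2\ge\log v_1$ is bounded below and $\lambda_2\ge0$.

**THEOREM 2.** *Suppose that (A) holds and that $\lambda_1(s)>0>\lambda_2(s)$ for some $0<s\le1/d$. There is $\varepsilon>0$ such that, for all large $L$, species 1 wins in the following sense. From any configuration with infinitely many 1's, almost surely every site is free of 2's from some time on, and for every $z$,*
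$$\liminf_{t\to\infty}P(\text{species 1 occupies at least }\varepsilon N\text{ sites of }I_z\text{ at time }t)\ge1/2.$$

By Lemma 2.1 below, $\lambda_i$ is continuous and $s\lambda_i(s)$ is concave. Under mutual invasibility, there are therefore exponents $\theta_i\in(0,\infty]$ such that $\lambda_i(s)$ is positive for $s<\theta_i$ and negative for $s>\theta_i$. Label the species so that $\theta_1\ge\theta_2$, and assume (A). For large $L$, the two theorems give

| exponents | outcome |
|:---:|:---:|
| $\theta_2>1/d$ | coexistence |
| $\theta_2<1/d$ and $\theta_2<\theta_1$ | species 1 wins |

In the region of mutual invasibility, only the borderline cases $\theta_2=1/d$ and $\theta_1=\theta_2<1/d$ are left open. Theorem 2 also applies when $\lambda_1(0)>0>\lambda_2(0)$.

For periodic seasons, $\lambda_i(s)$ does not depend on $s$. This explains why Chan, Durrett and Lanchier found the mean-field condition. Under (E1), Theorem 1 reduces to their theorem, and Theorem 2 supplies the corresponding exclusion result.

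To obtain explicit conditions, take their model with unit death rates, but let the two seasons alternate with independent exponential lengths of mean $D$. Let $\beta_{ij}>1$ be the birth rate of species $i$ in season $j$, and put

$$\rho_1=\frac{\beta_{11}}{\beta_{21}},\qquad\rho_2=\frac{\beta_{22}}{\beta_{12}},\qquad\Delta=\frac1{\rho_2-1}-\frac1{\rho_1-1}.$$

We assume that season $i$ favors species $i$ and label the species so that $\rho_1\ge\rho_2>1$. Then $\Delta\ge0$, and $\Delta>0$ exactly when $\beta_{11}\beta_{12}>\beta_{21}\beta_{22}$.

**COROLLARY 3.** (a) *Suppose that $\beta_{11}\beta_{12}>\beta_{21}\beta_{22}$. For every sufficiently large $D$, species 1 wins when $L$ is large.*

(b) *Fix $\rho_1,\rho_2$ and $D$. Take the birth rates sufficiently large, and then $L$ large. If $D<d(1-\Delta)$, the species coexist. If $D>d(1-\Delta)$ and $\Delta>0$, species 1 wins.*

*In both regimes, mutual invasibility holds whenever $\Delta<1$.*

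For example, let $(\beta_{11},\beta_{12})=(8,2)$ and $(\beta_{21},\beta_{22})=(2,6)$, so that $\Delta=1/6$. Take $D$ large and then $L$ large. With seasons of length exactly $D$ the species coexist. With exponential seasons of mean $D$ they can still invade each other in (1), yet species 2 dies out on the lattice.

Part (b) is the regime of the lottery model of Chesson and Warner, in which vacant sites are refilled almost at once. It gives a sharp form to Hutchinson's view that a slowly changing environment does not prevent exclusion.

The number $1/d$ has a simple explanation. An unlucky stretch of seasons divides the density of species $i$ by $e^h$ with probability about $e^{-\theta_ih}$. In (1) the loss is repaired in a time of order $h$. On the lattice the survivors are a distance $(e^h/N)^{1/d}$ apart and spread at bounded speed. The mean repair time should thus be finite only when $\theta_i>1/d$.

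For a single species, the same balance appears in the nonrigorous renormalization analysis of temporal disorder by Vojta and Hoyos (2015) and Barghathi, Vojta and Hoyos (2016). An exponent analogous to $\theta_i$ governs extinction times in the nonspatial epidemic of Prodhomme and Strickler (2021). Our multiscale construction is related to those used for layered environments by Bramson, Durrett and Schonmann (1991), Kesten, Sidoravicius and Vares (2022) and Hilário et al. (2023), although we use none of their results.

Theorem 2 needs a further idea. A species is harmed only where its competitor is present, and both exponents may lie below $1/d$. The time needed to see a stretch of seasons that removes species $i$ from a cube of side $t$ is about $(Nt^d)^{\theta_i}$. This equals $t$ when $t=N^{\theta_i/(1-d\theta_i)}$. We start the block construction at a scale above this value for species 2 but below it for species 1.

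## 2. Mean-field model

Put $a=1/(4B^2)$. By (E1), both densities in (1) are nondecreasing while $u_1+u_2\le4a$. Hence

$$u_1(t)+u_2(t)\ge\min\{u_1(0)+u_2(0),\,4a\}. \tag{2}$$

For species $i$ alone, $1/u$ solves the linear equation $(1/u)'=\beta_i-(\beta_i-\delta_i)/u$. Therefore

$$|u(t)-v_i(t)|\le a^{-1}e^{-t/B}\qquad\text{if }a\le u(0)\le1. \tag{3}$$

Let $S_i^n$ be the function $S_i$ computed from the shifted environment $\omega(n+\cdot)$. By (2) and (3),

$$|S_i(n+t)-S_i(n)-S_i^n(t)|\le B^2/a. \tag{4}$$

From now on, $c$ and $C$ are positive constants that may change from line to line. They may depend on parameters already fixed, but not on $L$ or $\omega$.

**LEMMA 2.1** (Invasion rates). *The limits $\lambda_i(s)$ exist. The function $\lambda_i$ is continuous and nonincreasing on $[0,\infty)$, and $s\lambda_i(s)$ is concave. For each $s>0$, all integers $n\ge0$ and all $t\ge0$,*

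$$C^{-1}e^{-s\lambda_i(s)t}\le E\big(e^{-sS_i^n(t)}\mid\mathcal F_n\big)\le Ce^{-s\lambda_i(s)t}. \tag{5}$$

PROOF. Let $\varphi(t)=Ee^{-sS_i(t)}$. Since $|S_i'|\le B$, (4) shows that $S_i^n(t)-S_i^{n+1}(t)$ is bounded. By (E2), the conditional expectation in (5) is thus within a constant factor of $\varphi(t)$. Using (4) again, $\log\varphi(n+t)-\log\varphi(n)-\log\varphi(t)$ is bounded. This gives the existence of $\lambda_i(s)$ and (5), with $C$ uniform in $s\le1$.

Hölder's inequality gives concavity and monotonicity, hence continuity on $(0,\infty)$. By (E2) the environment is ergodic, so by (4) and the subadditive ergodic theorem, $S_i(t)/t$ converges almost surely to a constant $\lambda_i(0)$. Jensen's inequality gives $\lambda_i(s)\le\lambda_i(0)$. Taking $s=h/t$ in (5) and letting $t\to\infty$ gives $\lambda_i(0+)\ge\lambda_i(0)-h^{-1}\log C$ for every $h>0$. $\square$

PROOF OF COROLLARY 3. In season $j$,
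$$S_1'=\frac{\beta_{1j}}{\beta_{2j}}\big(1+(\log v_2)'\big)-1,\qquad 1-\frac1{\min\beta_{kl}}\le v_2\le1.$$
Put $g_1=\rho_1-1>0$, $g_2=1/\rho_2-1<0$ and $e_*=\rho_1|\log(1-1/\min\beta_{kl})|$. Then $S_1$ grows at rate $g_j$ in season $j$, up to an error of at most $e_*$ per season. Let $\kappa=sD$. By the Feynman–Kac formula, $-\kappa\lambda_1(s)$ lies between the top eigenvalues of the two matrices

$$\begin{pmatrix}-1-\kappa g_1&e^{\pm se_*}\\ e^{\pm se_*}&-1-\kappa g_2\end{pmatrix}.$$

When $se_*=0$, the determinant is $\kappa g_1|g_2|(1+\Delta-\kappa)$. The first diagonal entry is negative, so the top eigenvalue and the determinant have opposite signs.

Thus, for fixed $\kappa\ne1\pm\Delta$ and small $se_*$, the rate $\lambda_1(s)$ has the sign of $1+\Delta-\kappa$. In the same way, $\lambda_2(s)$ has the sign of $1-\Delta-\kappa$. The product $se_*=\kappa e_*/D$ is small in both regimes of the corollary, and (A) holds because season 1 favors species 1.

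For (a), apply Theorem 2 with $\kappa=1$. For (b), apply Theorem 1 with $\kappa=D/d$, or Theorem 2 with $\kappa=\min(1,D/d)$. If $\Delta<1$, any $\kappa\in(0,1-\Delta)$ gives $\lambda_i(0)\ge\lambda_i(s)>0$ for both species. $\square$

## 3. Preliminaries on the particle system

In this section $\omega$ is a fixed environment satisfying (E1), and $P_\omega$ is the law of the process given $\omega$. All estimates are uniform in $\omega$. Write $Q(x,r)=\{y:\|y-x\|\le r\}$ and $Q(r)=Q(0,r)$.

We construct the process from independent Poisson processes. For $x\in\mathcal N(y)$, an $i$-arrow from $x$ to $y$ appears at rate $\beta_i(t)/|\mathcal N|$. It causes a birth if $x$ is in state $i$ and $y$ is empty. An $i$-death mark appears at $y$ at rate $\delta_i(t)$ and kills a particle of type $i$. Each of these four operations preserves the sitewise order induced by $2<0<1$.

The process *restricted* to a cube is obtained by freezing all outside sites in state 2. It lies below the process restricted to any larger cube, and below $\xi_t$. Processes restricted to disjoint cubes are independent under $P_\omega$.

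In an interval of length $t$, the expected number of chains of $n$ successive 2-arrows that end at a given site is at most $(Bt)^n/n!$. With $V=8B$, it follows that for $r,t\ge1$,

$$P_\omega\big(\text{a chain of 2-arrows leads from }Q(r+Vt)^c\text{ to }Q(r)\text{ during }[0,t]\big)\le CNr^de^{-t}. \tag{6}$$

**LEMMA 3.1** (Comparison with the mean-field model). *Given $T,\zeta>0$ and an integer $r$, there are $M$ and $c>0$ such that the following holds for large $L$. Let $(u_1,u_2)$ be a solution of (1) with $u_i\ge0$ and $u_1+u_2\le1$. Suppose that $f_1\ge u_1(0)$ and $f_2\le u_2(0)$ on $Q(M)$ at time $0$. Then, with probability at least $1-e^{-cN}$,*
$$f_1\ge u_1(t)-\zeta\quad\text{and}\quad f_2\le u_2(t)+\zeta\qquad\text{on }Q(r)\text{ for all }t\le T.$$
*The same holds for the process restricted to a cube containing $Q(M+1)$.*

PROOF. For $x\in Q(M)$, the process $f_i(x)$ has drift
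$$\frac{\beta_i}{|\mathcal N|}\sum_{y\in\mathcal N(x)}f_i(y)\mathbf 1\{\xi(y)=0\}-\delta_if_i(x).$$
Its martingale part has jumps of size $1/|\mathcal N|$, at total rate at most $B|\mathcal N|$. Given $\zeta'>0$, the exponential martingale inequality shows that all these $O(N)$ martingales stay within $\zeta'$ of zero on $[0,T]$, with probability at least $1-e^{-cN}$. We work on this event.

Let $e_j(t)$ be the maximum over $Q(j)$ of $(u_1-f_1)^+$ and $(f_2-u_2)^+$ at time $t$. For $x\in Q(j)$ with $j\le M$, the drift of $g=u_1-f_1(x)$ is at most
$$\beta_1u_1\big(f_2(x)-u_2-g\big)+\beta_1e_{j+1}-\delta_1g.$$
This is at most $2Be_{j+1}$ when $g\ge0$. Likewise the drift of $g=f_2(x)-u_2$ is at most $\beta_2u_2(u_1-f_1(x)-g)+\beta_2e_{j+1}-\delta_2g$, which is at most $2Be_{j+1}$ when $g\ge0$.

Integrating over the current excursion of $g$ above zero gives
$$e_j(t)\le3\zeta'+2B\int_0^te_{j+1}.$$
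Since $e_M\le1$, iteration yields $e_r(t)\le3\zeta'e^{2BT}+(2BT)^{M-r}/(M-r)!$. Choose $\zeta'$ small and $M$ large. $\square$

Two unit cubes $I_z,I_{z'}$ are *adjacent* if $\|z-z'\|\le1$. In particular a cube is adjacent to itself. For an integer $T$, set

$$m=T^{-d}e^{S_1(T)},\qquad q=T^{-d-2}\exp\Big(\min_{t\le T}S_1(t)\Big). \tag{7}$$

The next lemma applies to any number of 1's, from a single particle to a small positive density, and makes no assumption on the 2's.

**LEMMA 3.2** (Growth when rare). *For every large $T$, there are an integer $M\ge2$ and $\varepsilon,c>0$ such that the following holds for large $L$. Suppose that $I_0$ contains at least $y$ particles of type 1, where $y\in(0,\varepsilon N]$ is real. Let $Z$ be the number of 1's at time $T$ in a given adjacent cube, for the process restricted to $Q(M)$. Then*

$$P_\omega(Z\ge my)\ge q\qquad\text{and}\qquad P_\omega(Z<my)\le2e^{-cy}. \tag{8}$$

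*If there are no 2's and the outside of $Q(M)$ is frozen in state $0$, the second inequality holds with $m=1$.*

PROOF. The statement concerns only the law of the process, so we may change the construction of the births of 2's. Give each site marks at rate $\beta_2(t)$, with independent uniform labels in $[0,1]$. An empty site becomes a 2 at a mark whose label is at most $f_2$.

Call every site *blocked* at time $0$. A site becomes *free* at a 2-death mark, and blocked again at a birth mark whose label is at most $v_2(t)+T^{-2}$. These two-state chains are independent of each other and of the marks of type 1. Let $J$ be an integer, chosen below. Apply Lemma 3.1 to the solution $(0,v_2)$. For a suitable $M$, outside an event of probability $e^{-cN}$, no free site of $Q(J+1)$ is in state 2 at any time in $[0,T]$.

The probability $p(t)$ that a site is blocked solves $p'=\beta_2\min(1,v_2+T^{-2})(1-p)-\delta_2p$. Hence $0\le p-v_2\le B/T$ on $[0,T]$, and $1-p(t)$ is bounded below for $t\ge1$. With $\alpha=\beta_1(1-p)$, we get
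$$\int_0^t(\alpha-\delta_1)=S_1(t)+O(1)\quad(t\le T),\qquad c_0T\le\int_0^T\alpha\le BT,$$
where $c_0>0$ and the $O(1)$ bound depend only on $B$.

Consider the branching random walk started from one site of $I_0$, with birth rate $\alpha$, death rate $\delta_1$ and displacements uniform on $\mathcal N(0)$. Let $Y$ count its particles in the target cube at time $T$. Then $EY$ equals $\exp\int_0^T(\alpha-\delta_1)$ times the probability that a random walk with a Poisson number of steps, of mean $\int_0^T\alpha$, ends in that cube. As $L\to\infty$, this probability converges uniformly to the one for steps uniform on $[-1,1]^d$. The local limit theorem and the second moment formula for a linear birth and death process give

$$EY\ge2\mu:=c_1T^{-d/2}e^{S_1(T)},\qquad EY^2\le\mu_2:=C_1T\exp\Big(2S_1(T)-\min_{t\le T}S_1(t)\Big),$$

where $c_1,C_1$ do not depend on $T$.

Select $n=\lceil y\rceil$ of the 1's in $I_0$ and declare their sites *used*. Explore their families one after another, each in chronological order up to time $T$. A member lives until the next 1-death mark at its site. When a 1-arrow from a living member points to an unused site, that site becomes used, and it joins the family if it is free at that moment. Abort the family if an arrow points to a used site, or if more than $J$ arrows are needed. Let $Y_j$ be the number of members of family $j$ alive in the target cube at time $T$, with $Y_j=0$ if the family is aborted. Outside the exceptional event above, living members are 1's at distinct sites, so $Z\ge\sum_jY_j$.

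No site is examined twice. Given the earlier families, family $j$ can therefore be coupled to agree with the branching random walk until it is aborted. It is aborted with conditional probability at most $e^{BT}/J+nJ(J+1)/|\mathcal N|$. Choose $J$ large and then $\varepsilon$ small, depending on $T$. By the Cauchy–Schwarz inequality, the conditional mean of $Y_j$ is then at least $\mu$. Its conditional second moment is at most $\mu_2$.

Using $e^{-x}\le1-x+x^2/2$ with $x=\mu Y_j/(2\mu_2)$, we obtain
$$P_\omega\Big(\sum_jY_j\le n\mu/2\Big)\le\exp\big(-n\mu^2/(8\mu_2)\big).$$
For large $T$, we have $\mu/2\ge m$ and $\mu^2/(8\mu_2)\ge4q$. Thus $P_\omega(Z<my)\le e^{-4qn}+e^{-cN}$. Since $T^{-d-2}e^{-BT}\le q\le1/4$, this proves (8).

In the absence of 2's, run the same argument with every site free. Then $S_1(t)$ is replaced by $\int_0^t(\beta_1-\delta_1)\ge t/B$, so $m\ge1$ for large $T$. $\square$

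## 4. Proof of Theorem 1

### 4.1. Block construction

The construction will also serve for Theorem 2. Fix $s>0$ with $\lambda_1(s)>0$. We treat two cases together.

- *Case I:* $ds>1$. Put $\chi=s/4$.
- *Case II:* $ds<1$, and $\gamma>0$ is given with $\gamma<s(1+d\gamma)$. Put $\chi=(s(1+d\gamma)-\gamma)/4$.

Choose $\eta>0$ small, with $\lambda_1(s+\eta)>0$. It will matter that $\chi$ does not depend on $\eta$. Let $m_j,q_j$ be the quantities (7) for the environment on $[(j-1)T,jT]$.

In the definition of $q$, taking the minimum over integer times costs a constant factor. Sum over the location $n$ of this minimum. Then use (4), and apply (5) with exponent $s+\eta$ before $n$ and exponent $\eta$ after $n$. This bounds the conditional expectation of $q_j^{-s}m_j^{-\eta}$ by $T^Ce^{-\eta\lambda_1(s+\eta)T}$. We can therefore fix $T$ so large that

$$E(m_j^{-s}\mid\mathcal F_{(j-1)T})\le\nu,\qquad E(q_j^{-s}m_j^{-\eta}\mid\mathcal F_{(j-1)T})\le\nu,\qquad\text{where }\nu=e^{-s-3}. \tag{9}$$

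Take $M$ and $\varepsilon\le3^{-d}a$ from Lemma 3.2. Finally, take $L$ large. All our estimates on the environment in this section come from (9). They remain valid if the construction starts at an integer time $n$ and we condition on $\mathcal F_n$.

For $k\ge0$, define

$$K_k=100^k\lceil N^\eta\rceil,\quad R_k=6K_k,\quad b_k=\prod_{j<k}K_j,\quad T_k=T\prod_{j<k}R_j,\quad\varepsilon_k=\exp(-\log^3K_k).$$

*Space.* A *$k$-block* is a cube $b_kI_z$. Distances and adjacency between $k$-blocks refer to the index $z$. The *domain* of a $k$-block is the union of the $k$-blocks within distance $M$ of it. A $0$-block is *occupied*, or is a *seed*, if it contains at least $\varepsilon N$ particles of type 1. A $(k+1)$-block is occupied if at least half of its $k$-blocks are.

*Time.* We cut time into *$k$-steps*, which depend only on the environment.

- A $0$-step that starts at $jT$ ends at the first $j'T>jT$ with $m_{j+1}\cdots m_{j'}\ge1$.
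- To define the *weight* $w$ of a $k$-step, start with an occupied $k$-block and run the process restricted to its domain. Then $w$ is the $P_\omega$-probability that a given adjacent block is occupied at the end of the step, minimized over initial configurations and adjacent blocks.
- The step is *good* if $w\ge1-\varepsilon_k$, and *bad* otherwise.
- A $(k+1)$-step is a sequence of $k$-steps. It ends as soon as it contains $R_k$ consecutive good ones.

The endpoints of steps are stopping times for the environment, and a $k$-step lasts at least $T_k$. By (9) and Markov's inequality,

$$P(\text{a given }0\text{-step lasts more than }nT\mid\text{past})\le\nu^n. \tag{10}$$

Here and below, "past" means the environment up to the start of the step. We will show that every $k$-step satisfies

$$E\big(w^{-s}\mathbf 1\{\text{bad}\}\mid\text{past}\big)\le A_k:=N^{-s+(s+2)\eta}\,b_k^{\,1-ds+\eta}. \tag{11}$$

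Call $k$ *admissible* always in Case I, and when $b_k\le N^\gamma$ in Case II. Since $b_k\ge N^{\eta k}$, for small $\eta$ and large $L$ we have

$$K_k^2A_k\le4^{-k}N^{-2\chi}\qquad\text{for all admissible }k. \tag{12}$$

The proof has three parts: (i) the bound (11) for $k=0$; (ii) the bound (11) for all admissible $k$; (iii) the presence of seeds at a prescribed place and time.

### 4.2. Proofs of (i)–(iii)

**LEMMA 4.1.** *Inequality (11) holds for $k=0$.*

PROOF. Let the step be $[0,\tau T]$ and put $y_j=\varepsilon Nm_1\cdots m_j$. Then $y_j\le\varepsilon N$ for $j<\tau$, and $y_\tau\ge\varepsilon N$. We use Lemma 3.2 to keep at least $y_j$ particles in $I_0$ at each time $jT<\tau T$, and then to put $y_\tau$ particles in the target cube. Let $\sigma$ be the first $j$ such that $y_j\le\varepsilon N^\eta$ or $j\ge\log N$.

By the second inequality in (8), the first $\min(\sigma,\tau)$ applications all succeed with probability at least $1-\exp(-cN^\eta)\ge1-\varepsilon_0$. So the step is good if $\sigma\ge\tau$. If $\sigma<\tau$, the first inequality in (8) gives $w\ge\frac12q_{\sigma+1}\cdots q_\tau$. In that case $m_{\sigma+1}\cdots m_\tau=y_\tau/y_\sigma\le CN$, and so

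$$w^{-s}\le CN^\eta\sum_{n\ge1}\ \prod_{j=\sigma+1}^{\sigma+n}q_j^{-s}m_j^{-\eta}.$$

By (9), the conditional expectation of the right side given $\mathcal F_{\sigma T}$ is at most $CN^\eta$. Also $(m_1\cdots m_j)^{-s}$ is a supermartingale. The maximal inequality and (10) give
$$P(\sigma<\tau\mid\text{past})\le N^{-s(1-\eta)}+\nu^{\log N}\le2N^{-s(1-\eta)}.$$
The product of the two bounds is at most $A_0$ for large $L$. $\square$

**LEMMA 4.2.** *For every $k$, a $(k+1)$-step that contains no bad $k$-step is good. Inequality (11) holds for every admissible $k$.*

PROOF. Write $K=K_k$, $R=R_k$ and $M'=(4M+1)^d$. A $(k+1)$-step consists of an initial part, possibly empty, followed by a final run of $R$ good $k$-steps. Let $\Pi$ be the product of the weights in the initial part, and let $w'$ be the weight of the whole step. Start with an occupied $(k+1)$-block, and run the process restricted to its domain.

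*The initial part.* The block contains $n=\lceil K^d/(2M')\rceil$ occupied $k$-blocks with disjoint domains. By monotonicity and independence, the number $Y$ of them that are occupied at the start of the final run dominates a Binomial$(n,\Pi)$ variable.

*The final run.* Consider the $(3K)^d$ $k$-blocks contained in the $(k+1)$-blocks adjacent to the initial one. Say that one of them makes an *error* in a $k$-step if it is occupied at the start, but the process restricted to its domain during that step fails to occupy all adjacent blocks. Given the history, an error has probability at most $3^d\varepsilon_k$. Errors in the same step at distance more than $2M$ are conditionally independent. Hence, outside an event of probability
$$\big(R(3K)^d3^d\varepsilon_k\big)^2\le\varepsilon_{k+1}/2,$$
all errors occur in a single step and there are at most $M'$ of them.

Suppose this is so and that $Y>M'$. Then some block is occupied after every step. One half of the run consists of $3K$ steps without error, after which all $(3K)^d$ blocks are occupied. At most $M'$ of them are lost afterwards. Every adjacent $(k+1)$-block is thus occupied at the end.

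The same conclusion holds if $Y\ge1$ and there is no error at all, and the latter has conditional probability at least $1/2$. Therefore

$$w'\ge P_\omega(Y>M')-\varepsilon_{k+1}/2\qquad\text{and}\qquad w'\ge\tfrac14\min(1,n\Pi).$$

If $n\Pi\ge16\log^3K$, the first inequality and the bound $P_\omega(Y\le n\Pi/2)\le e^{-n\Pi/8}$ show that the step is good. This covers an empty initial part, where $\Pi=1$, and proves the first assertion. Otherwise $w'\ge n\Pi/(64\log^3K)$.

A nonempty initial part consists of $j\ge1$ groups, each made of fewer than $R$ good steps followed by one bad step. Assume (11) at level $k$, and sum over the $R^j$ patterns, using $(1-\varepsilon_k)^{-sR}\le2$. By (12),

$$E\big((w')^{-s}\mathbf 1\{\text{bad}\}\mid\text{past}\big)\le\Big(\frac{64\log^3K}{n}\Big)^s\sum_{j\ge1}(2RA_k)^j\le K^{1-ds+\eta}A_k=A_{k+1}.\qquad\square$$

The factor $K^{1-ds}$ in the last line is the source of the threshold $1/d$. For $t$ a multiple of $T$, let $t^+$ be the first endpoint of a $0$-step in $[t,\infty)$.

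**PROPOSITION 4.3.** *Let $\ell\ge0$, and let $t\ge N^\eta T_\ell$ be a multiple of $T$. In Case II, assume also that $t\le N^\gamma$. There is an event $G_t\in\mathcal F_{t^+}$ with $P(G_t^c)\le CN^{-\chi}$ on which $t^+\le t+T\log N$ and*
$$P_\omega(I_z\text{ is not a seed at time }t^+)\le\exp(-\log^2N)$$
*for all $\|z\|<b_\ell$ and all initial configurations in which $I_0$ is a seed.*

PROOF. We first bound the durations of steps. By (11), a $k$-step is bad with conditional probability at most $A_k$. So a $(k+1)$-step contains more than $jR_k$ steps of level $k$ with conditional probability at most $(R_kA_k)^j$.

Fix $p\ge1$. By Minkowski's inequality, a uniform bound on the conditional $L^p$ norm of the duration is multiplied by at most $R_k/(1-(R_kA_k)^{1/p})$ from level $k$ to level $k+1$. With (10) and (12), this gives, for admissible $k$,

$$E\big((\text{duration of a }k\text{-step})^p\mid\text{past}\big)\le(C_pT_k)^p. \tag{13}$$

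Let $n_k$ be the number of $k$-steps completed by time $t^+$. Let $G_t$ be the event that

1. $t^+\le t+T\log N$;
2. $n_\ell\ge3$;
3. for every $k$, the first $3R_k$ and the last $3R_k$ of these $n_k$ steps are good (all of them if $n_k<3R_k$).

The first condition fails with probability at most $CN^{-s}$, by summing (10) over the possible starting times of the $0$-step containing $t$. The second fails with probability at most $CN^{-\eta p}$ by (13), and we take $p\ge\chi/\eta$. When the first condition holds, $n_k=0$ at levels that are not admissible.

Fix an admissible $k$. One of the first $3R_k$ steps is bad with probability at most $3R_kA_k$. Suppose that one of the last $3R_k$ is bad. It starts in $[t-(j+1)T_k,\,t-jT_k)$ for some $j\ge0$, and together with the next $3R_k$ steps it lasts more than $jT_k$. At most one $k$-step starts in each such interval. By (13) with $p=2$, the probability is at most
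$$\sum_{j\ge0}\min\{A_k,\,(CR_k/j)^2\}\le CR_kA_k^{1/2}.$$
Summing over $k$ and using (12) gives $P(G_t^c)\le CN^{-\chi}$.

Now fix $\omega\in G_t$. For each $k$, consider the steps named in the third condition, and the $k$-blocks inside the $(k+1)$-blocks containing $I_0$ or $I_z$. The probability that any of them makes an error is at most $\sum_kCK_k^{d+1}\varepsilon_k\le\exp(-\log^2N)$. Assume that none does. Let $k^*\ge\ell$ be the largest level with $n_{k^*}\ge3$.

*Going up.* For $k\le k^*$, the $k$-block containing $I_0$ is occupied at the end of the first $k$-step. This is clear for $k=0$. For $k<k^*$, the first $(k+1)$-step consists of $R_k$ good $k$-steps, and the last $R_k-1$ of them fill the $(k+1)$-block.

*At the top.* We have $n_{k^*}<3R_{k^*}$, since otherwise $n_{k^*+1}\ge3$. So all completed $k^*$-steps are good. The $k^*$-block containing $I_z$ is adjacent to the one containing $I_0$. It is therefore occupied at the ends of steps $2,\dots,n_{k^*}$.

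*Going down.* We show by downward induction that the $k$-block containing $I_z$ is occupied at the ends of the $k$-steps numbered $n_k-1$ and $n_k$. By the claim for $k+1$, the $(k+1)$-block containing $I_z$ has an occupied $k$-block at the end of $(k+1)$-step $n_{k+1}-1$.

After that time, exactly one $(k+1)$-step is completed by $t^+$, so at least $R_k$ steps of level $k$ are. Fewer than $2R_k$ are, because the last $2R_k$ would be good and would complete two $(k+1)$-steps. All these steps are thus good, and the first $K_k$ of them fill the $(k+1)$-block. This proves the claim. The case $k=0$ says that $I_z$ is a seed at time $t^+$. $\square$

We also record a simple fact. Using only the marks in a given large cube, a single 1 in that cube fills it in time $T$ with a probability that is bounded below, for fixed $L$, uniformly in $\omega$ and in the rest of the configuration. Disjoint cubes are independent. Hence, starting from infinitely many 1's,

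$$\text{almost surely, arbitrarily large cubes are full of 1's at time }T. \tag{14}$$

PROOF OF THEOREM 1. By continuity, there is $s>1/d$ with $\lambda_1(s)>0$ and $\lambda_2(s)>0$. We are in Case I, and we can choose $\eta,T,\varepsilon$ to suit both species. Start the construction at time $T$.

By (14), the probability that there is a seed at distance less than $b_\ell$ from $I_z$ at that time tends to $1$ as $\ell\to\infty$. By (10), $P(t^+\ne t)\le\sum_{j\ge1}\nu^j\le1/19$. The event $G_t$ does not depend on the position of the seed. So Proposition 4.3 and translation invariance give
$$\liminf_{n\to\infty}P(I_z\text{ is a seed at time }nT)\ge9/10.$$
The same holds with the species exchanged. Given $\omega$, particles survive a further time $T$ independently, each with probability at least $e^{-BT}$. The theorem follows, with $\varepsilon e^{-BT}/2$ in place of $\varepsilon$. $\square$

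## 5. Proof of Theorem 2

By continuity, we may assume that $s<1/d$, and we can choose $s'\in(0,s)$ with $\lambda_2(s')<0$. Choose $\gamma$ between $s'/(1-ds')$ and $s/(1-ds)$, and then $\gamma'$ and $\gamma''$, so that

$$s'(1+d\gamma)<s'\gamma''<\gamma'<\gamma<s(1+d\gamma).$$

Put $\chi'=(\gamma''-1-d\gamma)/2>0$. We use the construction of Section 4 in Case II, with $\eta$ so small that also

$$8\eta<\gamma-\gamma'\qquad\text{and}\qquad4(2d+3)\eta<\min(\chi,\chi'). \tag{15}$$

### 5.1. Clearing a cube

We first find a stretch of seasons that removes every 2 from a large cube in which the 1's are present.

**LEMMA 5.1.** *For large $L$, there are a multiple $\tau\le C\log N$ of $T$ and an event $F$, determined by $\omega$ on $[1,\tau]$, with $P(F)\ge N^{-\gamma'}$ and the following property. Let $\omega\in F$ and $N^{\gamma/2}\le r\le N^\gamma$. Suppose that every unit cube meeting $Q(x,2r)$ is a seed at time $0$. Then, with $P_\omega$-probability at least $1-N^{-\chi'}$, at time $\tau$ there is no 2 in $Q(x,r)$ and $f_1\ge a$ on $Q(x,r)$.*

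PROOF. There are arbitrarily large $h$ for which some integer $n$ satisfies
$$P(S_2(n)\le-h)\ge e^{-s'h}.$$
Otherwise $Ee^{-s_0S_2(n)}$ would be bounded in $n$ for every $s_0\in(0,s')$, whereas $\lambda_2(s_0)<0$ for $s_0$ close to $s'$. Fix such a pair with $h$ large, and note that $n\ge h/B$. Call an interval $[j,j+n+1]$ *hostile* if $S_2^{j+1}(n)\le-h$. This does not constrain its first unit of time.

*One hostile interval.* Measure time from its start, and let $u$ solve the equation for species 1 alone with $u(0)=a$. By (2) and (3),
$$\int_0^{n+1}\big(\beta_2(1-u)-\delta_2\big)\le-h+C_0\qquad\text{and}\qquad u(n+1)\ge3a,$$
where $C_0$ depends only on $B$. Put $\zeta=1/(B(n+1))$, which is less than $a$ for large $h$. By Gronwall's inequality there is $a'\in(0,a)$, independent of $\omega$, such that the solution of (1) started from $(a,a')$ has $|u_1-u|\le\zeta$ on $[0,n+1]$. Then
$$u_1(n+1)\ge2a\qquad\text{and}\qquad u_2(n+1)\le a'e^{-h+C_0+1}\le a'/2.$$
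Apply Lemma 3.1 with tolerance $\min(\zeta,a'/2)$. Suppose that

$$f_1\ge a\quad\text{and}\quad f_2\le a' \tag{16}$$

on a cube of radius at most $2r$ at the start of the interval. Outside an event of probability $Cr^de^{-cN}$, on a concentric cube whose radius is smaller by a constant, (16) holds again at the end and $f_1\ge u(t)-2\zeta$ throughout.

*Reaching (16).* At time $0$ we have $f_1\ge3^{-d}\varepsilon/2$ on $Q(x,2r)$. Let $u_0=3^{-d}\varepsilon e^{-BT}/4$. Whatever the environment, Lemma 3.1 gives $f_1\ge u_0$, and hence $f_2\le1-u_0$, up to time $T$ on a slightly smaller cube.

By (A), there is an integer $n_0$ such that, with positive probability, the solution started from $(u_0,1-u_0)$ has $u_2(n_0)\le a'/2$. By (2) it then has $u_1(n_0)\ge3a$. After such a stretch of environment, Lemma 3.1 gives (16), with the same loss of radius and probability as above.

*The event $F$.* Let $j=\lceil\gamma''\log N/(h-C_0-2)\rceil$. The event $F$ prescribes a free waiting time in $\{1,\dots,T\}$, then a stretch of length $n_0$ as above, then $j$ hostile intervals. The waiting time is chosen to make the total length $\tau$ a multiple of $T$. By (E2),
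$$P(F)\ge c\,(B^{-1}e^{-s'h})^j.$$
Since $s'\gamma''<\gamma'$, this is at least $N^{-\gamma'}$ if $h$ was chosen large enough.

*Extinction.* Let $\omega\in F$. The total loss of radius is $O(\log N)$. So, outside an event of probability $e^{-cN}$, all the bounds above hold on $Q(x,3r/2)$.

Let $X_t$ count the 2's whose line of descent has stayed in $Q(x,3r/2)$ since the start of the first hostile interval. While the bounds hold, each of them dies at rate $\delta_2$ and gives birth at rate at most $\beta_2(1-u+2\zeta)$. Set $X_t=0$ from the first time a bound fails. Then each hostile interval multiplies $E_\omega X_t$ by at most $e^{-h+C_0+2}$, and
$$E_\omega X_\tau\le CNr^dN^{-\gamma''}\le CN^{-2\chi'}.$$
Any other 2 in $Q(x,r)$ at time $\tau$ requires a chain of arrows that crosses a distance $r/2$ in time $\tau\le r/(2V)$. By (6), this has probability at most $CNr^de^{-r/(2V)}$. $\square$

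### 5.2. Growth of the cleared region

Call a cube *$k$-pure* if it contains no 2 and every $k$-block meeting it is occupied. If $Q(x,r+b_{k+1})$ is $k$-pure, then $Q(x,r)$ is $(k+1)$-pure. In every environment, a pure cube shrinks at most linearly.

**LEMMA 5.2.** *Let $k\ge0$, let $t\ge T_{k+1}$ be a multiple of $T_k$, and let $r\ge2Vt$. Suppose that at time $0$ there is no 2 in $Q(x,r)$, and that every $k$-block meeting $Q(x,r-2Vt)$ is within distance $K_k$ of an occupied $k$-block. This is the case if $Q(x,r)$ is $k$-pure or $(k+1)$-pure.*

*Then, for every $\omega$, with $P_\omega$-probability at least $1-CNr^dt\,\varepsilon_k$, the cube $Q(x,r-2Vt)$ contains no 2 during $[0,t]$ and is $k$-pure at time $t$.*

PROOF. Since $e^{-t}\le\varepsilon_k$, (6) allows us to assume that no 2 enters $Q(x,r-Vt)$ before time $t$. The 1's then contain those of the process that has no 2's and is frozen in state $0$ outside this cube.

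For processes without 2's, define weights as in Section 4, with outside sites frozen in state $0$. By the last assertion of Lemma 3.2, every interval of length $T$ is good at level $0$. The proof of the first assertion of Lemma 4.2 applies unchanged. So every interval of length $T_k$ is good at level $k$, for all $k$ and all $\omega$.

The domains of the blocks within distance $K_k$ of a block meeting $Q(x,r-2Vt)$ lie in $Q(x,r-Vt)$, because $(K_k+M+1)b_k\le t$. With probability at least $1-Cr^dt\,\varepsilon_k$, none of these blocks makes an error in the $t/T_k\ge K_k$ steps. Then every block meeting $Q(x,r-2Vt)$ is occupied at time $t$. $\square$

We introduce a second sequence of scales. Let $r_0=N^{\gamma-3\eta}$, let $t_0$ be the largest multiple of $T_1$ not exceeding $N^\gamma$, and put

$$H_k=K_{k+1}^4,\qquad r_{k+1}=H_kr_k,\qquad t_{k+1}=6H_kt_k,\qquad p_k=H_k^{-(2d+3)}.$$

Then $t_k$ is a multiple of $T_{k+1}$. Since $t_k/r_k\le6^kN^{3\eta}$, for large $L$ we have

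$$b_{k+1}\le t_k\le r_{k+1}/(100V)\qquad\text{for all }k. \tag{17}$$

In every use of Lemma 5.2 at level $k$ below, $N$, $r$ and $t$ are at most $\exp(C\log^2K_k)$. Each use therefore fails with probability at most $\varepsilon_k^{1/2}$, which is negligible compared with any fixed power of $1/H_k$.

**PROPOSITION 5.3.** *Suppose that $Q(x,r_k)$ is $k$-pure at an integer time $n$. Given the history of the environment and of the process, $Q(x,3r_k)$ is $k$-pure at time $n+t_k$ with probability at least $1-p_k$.*

PROOF. Relabel time so that $n=0$. We argue by induction on $k$.

*The case $k=0$.* The unit cube containing $x$ is a seed. Let $\ell$ be the largest level with $N^\eta T_\ell\le t_0/2$. Then $b_\ell\ge cN^{\gamma-2\eta}\ge10r_0$.

Take as *trial times* the times $t$ for which $t_0-t$ is a multiple of $T\lceil\log^2N\rceil$ lying in $[2T_1,\,r_0/(2V)]$. There are at least $N^{\gamma-4\eta}$ of them, and Proposition 4.3 applies to each. Call the trial at $t$ *ready* if $G_t$ occurs. Call it *successful* if in addition $\omega(t^++\cdot)\in F$.

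Each trial is decided before the next trial time. By Markov's inequality, at least half of the trials are ready with probability at least $1-CN^{-\chi}$. By (E2), given $\mathcal F_{t^+}$, a ready trial is successful with probability at least $N^{-\gamma'}/B$. Hence the probability that no trial is successful is at most
$$CN^{-\chi}+\exp\big(-N^{\gamma-4\eta-\gamma'}/(2B)\big)\le CN^{-\chi}.$$

Fix an environment with a successful trial at $t$. By Proposition 4.3, all unit cubes meeting $Q(x,8r_0)$ are seeds at time $t^+$, outside an event of $P_\omega$-probability $Cr_0^d\exp(-\log^2N)$. Apply Lemma 5.1 with $r=4r_0$. Outside a further event of probability $N^{-\chi'}$, at time $t^++\tau$ the cube $Q(x,4r_0)$ has no 2 and $f_1\ge a$ on it. Since $\varepsilon\le3^{-d}a$, every unit cube inside it is adjacent to a seed.

The time that remains until $t_0$ is a multiple of $T$ in $[T_1,\,r_0/(2V)]$. By Lemma 5.2, $Q(x,3r_0)$ is $0$-pure at time $t_0$. The total probability of failure is at most $CN^{-\min(\chi,\chi')}$, which is at most $p_0$ by (15).

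*From $k$ to $k+1$.* Call a time interval of length $t_k$ a *round*. A cube $Q(x,r)$ with $r\ge r_k$ is a union of at most $C(r/r_k)^d$ cubes of radius $r_k$. So, if it is $k$-pure at the start of a round, the induction hypothesis gives

$$P\big(Q(x,r+r_k)\text{ is not }k\text{-pure at the end of the round}\mid\text{history}\big)\le C(r/r_k)^dp_k. \tag{18}$$

If the event in (18) occurs, we say that the round *fails*. In that case $Q(x,r-2Vt_k)$ is still $k$-pure by Lemma 5.2, outside a negligible event.

Start with $Q(x,r_{k+1})$ being $(k+1)$-pure, and divide $[0,t_{k+1}]$ into $6H_k$ rounds. By Lemma 5.2, $Q(x,r_{k+1}-2Vt_k)$ is $k$-pure after the first round. After each later round, add $r_k$ to the radius, or subtract $2Vt_k$ if the round fails. Stop at the second failure.

By (17), the radius stays in $[r_{k+1}/2,\,7r_{k+1}]$. By (18), two failures occur with probability at most
$$\big(CH_k^{d+1}p_k\big)^2=CH_k^{-2d-4}\le p_{k+1}/2.$$
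The exceptional events of Lemma 5.2 contribute at most $6H_k\varepsilon_k^{1/2}\le p_{k+1}/2$. With at most one failure, the final radius is at least
$$r_{k+1}-4Vt_k+(6H_k-2)r_k\ge3r_{k+1}+b_{k+1}.$$
Hence $Q(x,3r_{k+1})$ is $(k+1)$-pure. $\square$

PROOF OF THEOREM 2. Suppose that $Q(x,r_{k+1})$ is $k$-pure at an integer time. Let *stage $k$* consist of the next $2H_kH_{k+1}$ rounds of length $t_k$. By (18) and Lemma 5.2, outside an event of probability
$$C(H_kH_{k+1})^{d+1}p_k\le C/H_k,$$
no round fails and $Q(x,r_{k+1}/2)$ contains no 2 during the whole stage. At the end, $Q(x,2r_{k+2})$ is $k$-pure. So $Q(x,r_{k+2})$ is $(k+1)$-pure, and stage $k+1$ can begin.

All the stages $k,k+1,\dots$ succeed with probability at least $1-C/H_k$. In that case every site is eventually free of 2's. By (14), for every $k$ there is almost surely a cube from which stage $k$ can begin at time $T$. Letting $k\to\infty$ proves the first assertion.

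For the second, fix $k$ with $C/H_k<1/20$ and begin stage $k$ at time $T$. Let $t$ be a large multiple of $T$. Let $j$ be the largest index such that stage $j$ has begun by time $t-2t_j$, and let $t'\le t-2t_j$ be the latest endpoint of a round of stage $j$. Either $t-t'\le3t_j$, or $t'$ is the end of the stage and $t-t'<2t_{j+1}$. If all rounds before $t'$ have succeeded, a cube $Q(x,r)$ with $r\ge r_{j+1}$ is $j$-pure at time $t'$, and in both cases (17) gives $2V(t-t')\le r/2$.

Write $t-t'=\tau_j+\dots+\tau_0$, where $\tau_i\ge T_{i+1}$ is a multiple of $T_i$, and $\tau_i<2T_{i+1}$ for $i<j$. This is possible by choosing $\tau_0,\tau_1,\dots$ in turn so that each remainder is a multiple of the next scale.

Apply Lemma 5.2 at level $j$ to $Q(x,r)$ for a time $\tau_j$. For large $t$, the resulting $j$-pure cube contains $Q(z,10VT_j)$. Then, for $i=j-1,\dots,0$, apply the lemma at level $i$ to $Q(z,10VT_{i+1})$ for a time $\tau_i$. Each application makes $Q(z,10VT_i)$ $i$-pure. Together they fail with probability at most $\sum_i\varepsilon_i^{1/2}<1/20$. Hence
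$$\liminf_{n\to\infty}P(I_z\text{ is a seed at time }nT)\ge9/10.$$
Times between multiples of $T$ are handled as in the proof of Theorem 1. $\square$
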